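\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\Int}{{\textstyle \int}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[On the Besicovitch property]{On the Besicovitch property of homothecy invariant convex density bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Besicovitch and Ward, the upper strong derivative of the integral of a summable function $f$ equals either $f$ or $+\infty$ almost everywhere. De Guzm\'an asked to which bases this extends. For non-negative functions it extends to all homothecy invariant convex density bases. We show that for functions of variable sign the answer depends on the exact shape of the sets. In the plane, the theorem holds for all such Busemann--Feller bases formed by affine images of a convex body $K$ if and only if $K$ is a triangle or a parallelogram. Among centrally symmetric bodies in $\bR^n$ it singles out the parallelotopes. It fails for the basis of all ellipses with axes parallel to the coordinate axes, and for a homothecy invariant basis of centred intervals. This answers a question of Oniani.

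\medskip
\noindent\textbf{Key words:} Differentiation of integrals, Besicovitch property, convex basis, Busemann--Feller basis.

\smallskip
\noindent\textbf{2020 Mathematics Subject Classification:} 28A15, 42B25.
\end{abstract}

\maketitle

\textbf{1. Definitions and notation.} Throughout, $n\ge2$, and a \emph{body} is a compact convex subset of $\bR^n$ with non-empty interior. A (convex) \emph{basis} $B$ assigns to each $x\in\bR^n$ a family $B(x)$ of bodies containing $x$, among them bodies of arbitrarily small diameter. Put $m_R(f)=|R|^{-1}\int_Rf$. The \emph{derivatives} $\ol D_B(\int f,x)$ and $\ul D_B(\int f,x)$ are the upper and lower limits of $m_R(f)$ as $R\in B(x)$, $\diam R\to0$.

A \emph{homothecy} is a map $x\mapsto a+tx$ with \emph{ratio} $t>0$. The images of a body under homothecies are its \emph{copies}. We say that $B$ is
\begin{itemize}
\item \emph{homothecy invariant} if $R\in B(x)$ implies $a+tR\in B(a+tx)$;
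\item \emph{Busemann--Feller} if $R\in B(x)$ and $y\in R$ imply $R\in B(y)$;
\item a \emph{density basis} if both derivatives of $\int\chi_E$ equal $\chi_E$ a.e.\ for each bounded measurable $E$;
\item a \emph{$K$-basis}, where $K$ is a body, if it has these three properties and is formed by affine images of $K$;
\item \emph{$\kappa$-regular} if $(\diam R)^n\le\kappa|R|$ for all its bodies.
\end{itemize}
We write $\mathbf I$ and $B_K$ for the Busemann--Feller bases of all $n$-dimensional intervals and of all copies of $K$. In the plane, $\mathbf E$ is the Busemann--Feller basis of all solid ellipses with axes parallel to the coordinate axes. For an invertible linear map $A$, define $AB$ by $(AB)(Ax)=\{AR:R\in B(x)\}$. Unions of bases are taken pointwise. The class of continuous compactly supported functions is $C_0$, and $c$ denotes positive constants which may change from line to line.

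A basis has the \emph{Besicovitch property} if for each $f\in L(\bR^n)$,
$$
\ol D_B(\Int f,x)\in\{f(x),+\infty\},\qquad \ul D_B(\Int f,x)\in\{f(x),-\infty\}\quad\text{a.e.}
$$
It has the \emph{two-sided Besicovitch property} if for each $f\in L(\bR^n)$ the two derivatives equal $f(x)$ at almost every point where both are finite. The first property implies the second.

\begin{remark}
Two standard facts will be used. For a homothecy invariant basis, Lebesgue's theorem gives $\ul D_B(\int f,\cdot)\le f\le\ol D_B(\int f,\cdot)$ a.e. For a density basis and bounded $f$, both derivatives equal $f$ a.e.\ [1, p.~72].
\end{remark}

\medskip
\textbf{2. Results.} Besicovitch [2] for $n=2$ and Ward [3] for all $n$ proved that $\mathbf I$ has the Besicovitch property, and de Guzm\'an asked which other bases have it (see [4]). Translation invariance is not enough, even for bases of intervals [5]. For \emph{non-negative} functions and homothecy invariant convex bases the problem is solved: after the work of de Guzm\'an and Men\'arguez [1, p.~106] and Oniani [6], it was shown in [4] that the density property is necessary and sufficient. Related questions are discussed in [7].

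For functions of variable sign, the property was established in [8] for certain products of bases of intervals. Oniani [4, Remark 11] asked whether it holds for all homothecy invariant convex density bases, noting that this is open even for bases of intervals. Both questions have negative answers, and in the plane we find all the admissible shapes.

\begin{theorem}
Let $K$ be a body in $\bR^2$.

{\rm a)} All $K$-bases have the Besicovitch property if and only if $K$ is a triangle or a parallelogram.

{\rm b)} All $K$-bases have the two-sided Besicovitch property if and only if $K$ is a polygon.
\end{theorem}

\begin{theorem}
Let $K$ be a body in $\bR^n$.

{\rm a)} If $K$ is centrally symmetric, then all $K$-bases have the Besicovitch property if and only if $K$ is a parallelotope.

{\rm b)} If $K$ is not a polytope, then some $K$-basis lacks the two-sided Besicovitch property.
\end{theorem}

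The failure is not confined to specially constructed bases.

\begin{theorem}
The basis $\mathbf E$ lacks the two-sided Besicovitch property.
\end{theorem}

Without the Busemann--Feller condition it occurs even for intervals.

\begin{theorem}
For every $n\ge2$ there is a homothecy invariant basis $B\subset\mathbf I$, with $B(x)$ consisting of intervals centred at $x$, which lacks the two-sided Besicovitch property.
\end{theorem}

\begin{remark}
In every negative assertion we construct $f\in L(\bR^n)$ and $C<\infty$ such that
$$
f(x)+1\le\ol D_B(\Int f,x)\le f(x)+C\quad\text{for almost all }x\in\bR^n.\eqno(1)
$$
In the assertions about the two-sided property we also have
$$
\ul D_B(\Int f,x)\ge f(x)-C\quad\text{for almost all }x\in\bR^n.\eqno(2)
$$
\end{remark}

\begin{remark}
The examples rest on cancellation between positive and negative values of $f$. Such cancellation has been used in other differentiation problems, for instance by Karagulyan [9]. Lemma 1 below follows the classical condensation scheme of Bohr and Saks (see [1]), Lemma 2 is in the spirit of Calder\'on's transference principle, and Lemma 6 is a Calder\'on--Zygmund stopping argument.
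\end{remark}

\medskip
\textbf{3. Construction of boundedly divergent means.} Put
\begin{align*}
U_B(h)&=\{x: m_R(h)>1\text{ for some }R\in B(x)\},\\
\Omega_B(h,C)&=\{x: m_R(h)>C\text{ for some }R\in B(x)\},
\end{align*}
where always $C\ge1$. For translation invariant $B$ these sets are open. Each statement of this section also has a \emph{two-sided version}, in which $\Omega_B$ is defined with $|m_R(h)|>C$. We prove both versions together.

Let $R^*$ be the smallest interval containing a body $R$, and let $w=w(R)$ and $\ell=\ell(R)$ be its least and greatest edge lengths. Let $\mathcal R_\kappa$ be the class of bodies for which $|R^*|\le\kappa|R|$ and at most one of the $n$ edge lengths of $R^*$ exceeds $\kappa\sqrt{w\ell}$. Since $\mathbf I$ is a density basis, so is every basis formed by bodies from $\mathcal R_\kappa$. Put
$$
A_\lambda=\operatorname{diag}(\lambda,1/\lambda,1,\dots,1).
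$$
If $R$ is $\kappa$-regular with diameter $t$, the edges of $R^*$ lie in $[t/\kappa,t]$. Hence $A_\lambda R\in\mathcal R_\kappa$ for all $\lambda>0$.

Let $H$ be the sum of the one-dimensional Hardy--Littlewood maximal operators in the $n$ coordinate directions. It is of weak type $(1,1)$, both on $\bR^n$ and for periodic functions. If $\omega_f$ is the modulus of continuity in the maximum norm, then
$$
m_R(|f|)\le\kappa Hf(x)+\kappa\,\omega_f(\kappa\sqrt{w\ell})\qquad(x\in R\in\mathcal R_\kappa).\eqno(3)
$$
If $h$ is supported in a cube with edge $a$, and $\tilde h$ is its periodization with period $P>a$, then integration along the longest edge gives
$$
m_R(|h|)\le\kappa\|h\|_\infty\frac a\ell,\qquad m_R(|\tilde h|)\le\kappa\|h\|_\infty\Big(\frac a\ell+\frac aP\Big).\eqno(4)
$$

\begin{lemma}
Let $B$ be a homothecy invariant basis formed by bodies from $\mathcal R_\kappa$. Suppose that for a fixed $C$ and every $\eps>0$ there is $h\in C_0$ with
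$$
\|h\|_1+|\Omega_B(h,C)|<\eps|U_B(h)|.\eqno(5)
$$
Then some $f\in L(\bR^n)$ satisfies $(1)$, and in the two-sided version also $(2)$.
\end{lemma}

\begin{proof}
Replace $U_B(h)$ by a compact subset $U$ for which (5) still holds. For $x\in U$ choose $R\in B(x)$ with $m_R(h)>1$, and call it a witness. By compactness, the witnesses can be taken among the translates of finitely many bodies.

Periodize $h$ with a large period $P$. By (4), bodies with $\ell\ge P/2$ have $m_R(|\tilde h|)\le1$. All other bodies, the witnesses included, meet at most one of the translated supports. So (5) holds per period for $\tilde h$ and the periodization of $U$. Rescale to period $1$, and let $Q=[0,1]^n$.

Do this for $\eps=2^{-k}$, $k\ge1$, and list the $k$th function $\lceil1/u\rceil$ times, where $u$ is the measure of its set $U$ within $Q$. Compress the $i$th listed function and its set by an integer factor $q_i$. We obtain continuous $1/q_i$-periodic functions $f_i$ and sets $U_i$ such that, with $u_i=|U_i\cap Q|$,
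$$
\sum_i\big(\|f_i\|_{L(Q)}+|\Omega_B(f_i,C)\cap Q|\big)<\infty,\qquad\sum_iu_i=\infty.
$$
Choose $q_1<q_2<\cdots$ successively so that
\begin{itemize}
\item $w(R)\ge1/q_{i+1}$ for all witnesses of $f_i$;
\item $\sum_{l<i}\omega_{f_l}(\kappa q_i^{-1/2})\le1/i$;
\item $|G\cap U_i|\ge u_i|G|/2$ for each set $G=Q\setminus\bigcup_{p\le l<i}U_l$, $p\le i$.
\end{itemize}
The last choice is possible because $\chi_{U_i}\to u_i$ weakly as $q_i\to\infty$. Then almost every $x$ lies in infinitely many $U_i$ and in only finitely many $\Omega_B(f_i,C)$.

Put $f=\sum f_i$ and $F_p=\sum_{l>p}|f_l|$. For small $R\in B(x)$ define $i=i(R)$ by $1/q_{i+1}\le w(R)<1/q_i$. If $i>p$, then (3) for the terms $p<l<i$ and periodicity for the terms $l>i$ give
$$
\Big|m_R\Big(f-f_i-\sum_{l\le p}f_l\Big)\Big|\le\kappa HF_p(x)+\frac\kappa i+2^n\kappa\sum_{l>i}\|f_l\|_{L(Q)}.
$$
The functions $HF_p$ decrease to $0$ a.e. Letting $\diam R\to0$ and then $p\to\infty$, we get
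$$
m_R(f)-m_R(f_{i(R)})\to f(x)\quad\text{for almost all }x.
$$
A witness of $f_i$ has $i(R)=i$, so (1) follows, and (2) in the two-sided version.

The same conclusions hold for each tail of the series. To obtain a summable function, enumerate the unit lattice cubes and use on the $k$th one a tail of norm less than $2^{-k}$.
\end{proof}

We next remove the term $\|h\|_1$ from the hypothesis. Call $g\in C_0$ a \emph{$(C,\eps)$-pattern} for $B$ if there is a compact set $\Omega$ with
$$
\Omega\supset\Omega_B(g,C)\cup\{g>0\},\qquad|\Omega|<\eps|U_B(g)|.
$$
In the two-sided version $\{g>0\}$ is replaced by $\{g\ne0\}$.

\begin{lemma}
Let $B$ be homothecy invariant and $\kappa$-regular, with a $(C,\eps)$-pattern $g$. Then there are a finite union $B'$ of bases $A_\lambda B$ and $h\in C_0$ such that
$$
\|h\|_1+|\Omega_{B'}(h,C+1)|<4\eps|U_{B'}(h)|.
$$
\end{lemma}

\begin{proof}
Choose a compact $U\subset U_B(g)$ and $\theta\in(0,1)$ with two properties. First, the closed $2\theta$-neighbourhood $\Omega'$ of $\Omega$ has $|\Omega'|<\eps|U|$. Second, each $x\in U$ has a witness $R\in B(x)$ with $m_R(g)>1+\theta$ and $\theta\le\diam R\le1/\theta$.

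Take a rotation $O$ such that no non-zero vector of $O\mathbb Z^n$ has a zero coordinate, and let $\Lambda=\tau O\mathbb Z^n$. For a continuous probability density $\varphi$ supported in $\{|x|\le\tau\}$ put
$$
g_\varphi=\tau^n\sum_{z\in\Lambda}g(z)\varphi(\cdot-z).
$$
If $\diam R\ge\theta>\tau$, the lattice cells within distance $c\tau$ of $\partial R$ have total measure $O(\tau(\diam R)^{n-1})$. So we can fix $\tau<\theta$ such that $|m_R(g_\varphi-g)|<\theta$ for all $\varphi$ and all $\kappa$-regular $R$ with $\diam R\ge\theta$. A smaller body containing a point outside $\Omega'$ meets no term of $g_\varphi$ with $z\in\Omega$. Therefore
$$
U\subset U_B(g_\varphi),\qquad\Omega_B(g_\varphi,C+1)\subset\Omega'.
$$

Let $b=\tau^n\sum_\Lambda|g(z)|$, let $Z=\tau O\{1,\dots,q\}^n$, and let $G$ be the $q\Lambda$-periodization of $\tau^ng|_\Lambda$. For $y\in\Lambda/q\Lambda$ put
$$
G_{y,\varphi}=\sum_{z\in Z}G(z+y)\varphi(\cdot-z).
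$$
Always $\|G_{y,\varphi}\|_1\le b$, so $|\Omega_B(G_{y,\varphi},C+1)|\le c(n,\kappa)b$ by the Hardy--Littlewood theorem. For a proportion of the $y$'s tending to $1$ as $q\to\infty$, the function $G_{y,\varphi}$ is a translate of $g_\varphi$. Fix $q$ so that this proportion exceeds $1/2$ and, for every $\varphi$, the average of $|\Omega_B(G_{y,\varphi},C+1)|$ over $y$ is less than $\eps|U|$.

Fix an integer $J\ge\max(2,3b/(\eps|U|))$ and put $L=q^{n(J-1)}$. Let $A=A_N$ with $N$ large. Take $\varphi$ so concentrated that all $\varphi_j=\varphi\circ A^j$, $1\le j\le J$, are supported in $\{|x|\le\tau\}$. Define $B'=\bigcup_{j=1}^JA^jB$ and
$$
h(x)=\sum_{z_1,\dots,z_J\in Z}G(z_1+\dots+z_J)\,\varphi\Big(x-\sum_iA^iz_i\Big).
$$
Then $\|h\|_1\le Lb$. For each $j$, the function $h\circ A^j$ is the sum of the $L$ pieces
$$
G_{y,\varphi_j}\Big(x-\sum_{i\ne j}A^{i-j}z_i\Big),\qquad y=\sum_{i\ne j}z_i,
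$$
and all residues $y$ occur equally often.

As $N\to\infty$, the pieces keep bounded diameters and masses, while their mutual distances tend to infinity. Indeed, a difference in some $z_i$ with $i>j$ separates the first coordinates, and one with $i<j$ separates the second. So for large $N$ a body of $B$ meeting two pieces has $m_R(|h\circ A^j|)\le1$. Hence
$$
|\Omega_{A^jB}(h,C+1)|=|\Omega_B(h\circ A^j,C+1)|<\eps L|U|.
$$
Also $U_{A^jB}(h)$ contains a set $V_j$ consisting of between $L/2$ and $L$ disjoint translates of $A^jU$. Since $U$ is bounded, $|V_i\cap V_j|=O(1/N)$ for $i\ne j$. Thus $|U_{B'}(h)|\ge JL|U|/3$ for large $N$, which gives the assertion.
\end{proof}

\begin{lemma}
Let $B_k$, $k\ge1$, be homothecy invariant $\kappa$-regular bases, and let $B_k$ have a $(C,1/k)$-pattern. Then some union $B$ of bases of the form $A_\lambda B_k$ is a density basis for which the conclusion of Lemma 1 holds, with $C+1$ in place of $C$.
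\end{lemma}

\begin{proof}
Take $B_k'$ and $h_k$ from Lemma 2. By (4) for large $\ell$ and (3) for bounded $\ell$, there is $e_k$ such that
$$
m_R(|h_k|)\le\kappa Hh_k(x)+1\quad\text{whenever }x\in R\in\mathcal R_\kappa,\ \ell/w\ge e_k.
$$
The ratio $\ell/w$ is bounded on each $B_k'$. So we can let $\lambda_k$ grow so fast that, for all $l\ne k$, the bodies of $A_{\lambda_l/\lambda_k}B_l'$ have $\ell/w\ge e_k$. Put $B=\bigcup_kA_{\lambda_k}B_k'$ and $h=h_k\circ A_{\lambda_k}^{-1}$. The terms $l\ne k$ together add at most $|\{\kappa Hh_k>1\}|\le c\|h_k\|_1$ to $|\Omega_B(h,C+1)|$. Thus Lemma 1 applies.
\end{proof}

\medskip
\textbf{4. Proof of the negative parts of Theorems 1 and 2.} By Lemma 3, it suffices to find $(C,\eps)$-patterns for $B_K$ with fixed $C$ and arbitrarily small $\eps$. We obtain them from measures. Let $F$ be a compact null set. Suppose that for every small $\delta>0$ there is a compactly supported finite signed measure $\nu$ such that
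\begin{itemize}
\item[(i)] $\nu^+$ is supported within distance $2\delta$ of $F$;
\item[(ii)] $\nu(T)\le C|T|$ for all copies $T$ of $K$ with ratio at least $\delta$;
\item[(iii)] $\nu(T_0)>|T_0|$ and $|\nu|(\partial T_0)=0$ for some copy $T_0\supset K$.
\end{itemize}
A sufficiently fine mollification $g$ of $\nu$ then has $U_{B_K}(g)\supset K$. The sets $\Omega_{B_K}(g,C)$ and $\{g>0\}$ lie within distance $(3+\diam K)\delta$ of $F$. So $g$ is the required pattern when $\delta$ is small. If $-\nu$ also satisfies (i) and (ii), the pattern is two-sided.

\begin{lemma}
If $K$ is not a polytope, such measures exist in the two-sided version.
\end{lemma}

\begin{proof}
Let $p$ be an accumulation point of extreme points of $K$, and let $F=\{p\}$. A boundary point is \emph{smooth} if it has a unique supporting hyperplane. Smooth points are dense in $\partial K$.

There are smooth points $p_i\to p$ whose supporting hyperplanes $\Pi_i$ miss $p$. Otherwise, for some open ball $V$ about $p$, the supporting half-spaces at the smooth points of $V$ would intersect in a cone $\Gamma\supset K$ with apex $p$. Any $y\in V\setminus K$ can be joined to an interior point of $K\cap V$ by a segment crossing $\partial K$ at a smooth point, so $y\notin\Gamma$. Thus $K\cap V=\Gamma\cap V$, and $V$ contains no extreme point other than $p$, a contradiction.

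Write the supporting half-space at $p_i$ as $\{u_i\cdot y\le b_i\}$, $|u_i|=1$. Passing to a subsequence, assume that $p_j\notin\Pi_i$ for $j>i$, and that any $n+1$ of the vectors $(u_i,b_i)$ have the same linear span as all of them. For the latter, select the vectors successively inside a subspace of least dimension containing infinitely many of them.

Say that $T=x+tK$ \emph{touches at $i$} if $p_i\in T$ and $\Pi_i$ supports $T$. If $T$ and $K$ then lie on opposite sides of $\Pi_i$, we have $p_j\notin T$ for $j>i$. So this happens for at most one $i$. If $t<1$ and $T$ touches at $n+1$ indices from the side of $K$, then $u_i\cdot x=(1-t)b_i$ for these indices, and hence for all. So the centre $x/(1-t)$ of the homothecy lies in the affine subspace $\Pi=\bigcap_i\Pi_i$, and $T$ lies within distance $ct$ of $\Pi$. But $p\notin\Pi$. After discarding finitely many $p_i$, we conclude that for some $t_0\in(0,1)$
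$$
\text{a copy with ratio }t\le t_0\text{ touches at no more than }n+1\text{ indices}.\eqno(6)
$$

Given $\delta$, fix $k\ge(n+2)\delta^{-n}$ of the points $p_i$ within distance $\delta$ of $p$. Let $D_i$ be the ball in $\Pi_i$ with centre $p_i$ and radius $\rho$. By smoothness there is $s=s(\rho)=o(\rho)$ such that $D_i-su_i\subset\operatorname{int}K$ for these $i$. Let $\nu_i$ be the uniform probability measure on $D_i-su_i$ minus that on $D_i+su_i$, and put
$$
\nu=\frac{2|K|}k\sum_i\nu_i.
$$
Then $\nu(K)=2|K|$, and $|\nu(T)|\le2|K|\le2t_0^{-n}|T|$ for $t\ge t_0$. It remains to show that, for small $\rho$,
$$
\sum_i|\nu_i(T)|\le n+2\qquad(\delta\le t\le t_0),
$$
since this gives $|\nu(T)|\le2|T|$.

If this fails, it fails along sequences $\rho_m\to0$ and $T_m\to T$. By (6), it suffices to prove that $\nu_i(T_m)\to0$ whenever $T$ does not touch at $i$. This is clear if $p_i\notin T$. Otherwise $\Pi_i$ meets the interior of $T$, so for large $m$ the body $T_m$ contains a fixed ball with centre $z\in\Pi_i$ and radius $r$.

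Let $Y_1$ and $Y_2$ be the sets of $y\in\Pi_i$ for which at least one, respectively both, of $y\pm su_i$ lie in $T_m$. By convexity, the map $y\mapsto(1-\beta)y+\beta z$ with $\beta=2s/r$ sends $Y_1$ into $Y_2$. It moves the points of $D_i$ by $o(\rho)$. Therefore
$$
|Y_2\cap D_i|\ge(1-\beta)^{n-1}|Y_1\cap D_i|-o(|D_i|),
$$
with $(n-1)$-dimensional measures. Hence $|\nu_i(T_m)|\le|(Y_1\setminus Y_2)\cap D_i|/|D_i|\to0$.
\end{proof}

\begin{lemma}
Let $K$ be a polytope with a facet $F$ whose area is smaller than that of some parallel section of $K$. Then measures satisfying {\rm(i)--(iii)} exist.
\end{lemma}

\begin{proof}
Let $a(y)$ be the area of the section at height $y$ above $F$. It is a polynomial for small $y\ge0$. By Brunn's theorem $a^{1/(n-1)}$ is concave on its support, so $a'(0)>0$. Let $\sigma$ be the surface measure on $F$. Let $\sigma_s$ be Lebesgue measure on $K\cap\{y\le2s\}$ divided by $2s$, and put
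$$
\nu_1=\frac{2\sigma}{a(0)}+\frac{\sigma-\sigma_s}{sa'(0)}.
$$
Consider a copy $T\subset K$ with ratio $t\ge\delta$. If it misses $F$, then $\nu_1(T)\le0$. Otherwise its section at height $y$ has area $t^{n-1}a(y/t)$. So, uniformly as $s\to0$,
$$
\nu_1(T)=2t^{n-1}-t^{n-2}+o(1)\le t^n+o(1).
$$
Fix $s$ such that $\nu_1(K)>1/2$ and $\nu_1(T)<2t^n$ for all these $T$.

The function $T\mapsto\nu_1(T)$ is upper semicontinuous. So the copies with $t\ge\delta$ and $\nu_1(T)\ge2t^n$ form a compact family. None of them lies in $K$, and hence $|T\setminus K|\ge c>0$ on this family. Let $V$ be a ball containing all of them. Subtract from $\nu_1$ a large multiple of Lebesgue measure on $V\setminus K$, and multiply the result by $4|K|$. The measure $\nu$ so obtained satisfies (i), satisfies (ii) with $C=8$, and has $\nu(K)>2|K|$. A slight dilation of $K$ about an interior point gives (iii).
\end{proof}

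Lemmas 3 and 4 prove Theorem 2b) and the necessity in Theorem 1b). Now suppose that all $K$-bases have the Besicovitch property. By Lemmas 3--5, $K$ is a polytope each of whose facets has the largest area among the parallel sections.

For $n=2$ this means that any two adjacent angles have sum at most $\pi$. If there are $k$ vertices, summation gives $2(k-2)\pi\le k\pi$. So either $k=3$, or $k=4$ and all these sums equal $\pi$, in which case $K$ is a parallelogram.

If $K$ is centrally symmetric, opposite facets have equal areas. By Brunn's theorem all sections between them then have this same area. So the pyramid over any facet with apex at the centre has volume $|K|/(2n)$. Thus $K$ has $2n$ facets and is a parallelotope.

\medskip
\textbf{5. Proof of the positive parts of Theorems 1 and 2.} Call $K$ \emph{divisible} if
$$
\chi_K=\int\chi_T\,d\mu(T)\quad\text{a.e.}\eqno(7)
$$
for a finite positive measure $\mu$ on the copies $T\subset K$ with ratios in some interval $[a,1-a]$, $a>0$. This property is affine invariant. Halving the edges shows that parallelotopes are divisible.

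\begin{lemma}
If $K$ is divisible, then every $K$-basis $B$ has the Besicovitch property.
\end{lemma}

\begin{proof}
Fix $f\in L(\bR^n)$ and $\lambda\in\mathbb N$. Let $E$ be the set of $x$ such that $|x|\le\lambda$, $|f(x)|\le\lambda$, and $m_R(f)\le\lambda$ for all $R\in B(x)$ with $\diam R<1/\lambda$. Put $g=f-f\chi_E$. Since $B$ is Busemann--Feller, $m_T(g)\le2\lambda$ for every body $T$ of $B$ which meets $E$ and has diameter less than $1/\lambda$. By Remark 1, and since $f$ may be replaced by $-f$, it suffices to prove that $\ol D_B(\int g,\cdot)\le0$ a.e.\ on $E$.

Call $T$ \emph{light} if $|T\setminus E|\le a^n|T|/2$. Let $R$ be a light body of $B$ with $\diam R<1/\lambda$. Decompose it by (7), decompose the light pieces again, and so on. After $k$ steps,
$$
\chi_R=\int\chi_T\,d\mu_k(T)+w_k\quad\text{a.e.},
$$
where $\mu_k$ collects the pieces that are not light and $0\le w_k\le1$ collects the light pieces of generation $k$.

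A piece $T$ of the first kind has a light parent, so $|T\setminus E|\le|T|/2$ and $T$ meets $E$. Thus $\int_Tg\le2\lambda|T|\le4\lambda a^{-n}|T\setminus E|$, and
$$
\int_Rg\le4\lambda a^{-n}|R\setminus E|+\int gw_k.
$$
A Lebesgue density point of $\bR^n\setminus E$ lies in no sufficiently small light copy of $R$. Hence $gw_k\to0$ a.e., and $m_R(g)\le4\lambda a^{-n}|R\setminus E|/|R|$. The density property of $B$ completes the proof.
\end{proof}

A triangle has no finite tiling by smaller copies, but it has a continuous one.

\begin{lemma}
A triangle is divisible.
\end{lemma}

\begin{proof}
In the plane $x_1+x_2+x_3=1$ put $T(a)=\{x:x_i\ge a_i,\ i=1,2,3\}$ and $K=T(0)$. The ratio of $T(a)$ is $t(a)=1-a_1-a_2-a_3$, and $T(a)\cap K=T(a_1^+,a_2^+,a_3^+)$.

Start from Lebesgue measure $da$ on $\{0.1\le t(a)\le0.3\}$. The integral of $\chi_{T(a)}$ is a constant $\gamma>0$. Intersecting with $K$ gives a decomposition of $\gamma\chi_K$, but it contains arbitrarily small triangles. We remove these first at the vertices and then along the sides.

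\emph{Vertices.} Consider the vertex $(0,0,1)$. Put $s=x_1+x_2$, $b=a_1+a_2$ and $\tau=1-a_3$. The triangles with given $b,\tau$ form a \emph{row}, and
$$
\int\chi_{T(a_1,b-a_1,1-\tau)}(x)\,da_1=(s-b)^+\chi_{\{s\le\tau\}}.
$$
Let $\sigma=0.01$. Let $\theta$ be smooth and non-decreasing, with $\theta=0$ on $(-\infty,2\sigma]$ and $\theta=1$ on $[3\sigma,\infty)$. For $s\ge0$,
$$
\gamma=v(s)+\iint_{0.1\le\tau-b\le0.3}\theta(\tau)(s-b)^+\chi_{\{s\le\tau\}}\,db\,d\tau,\eqno(8)
$$
where $v(s)=\int_s^\infty(1-\theta(\tau))(0.04-0.2(\tau-s))\,d\tau$. Note that $v'(s)\le(1-\theta(s))(0.6\sigma-0.04)\le0$.

Substitute $\max(s,\sigma)$ for $s$ in (8). The first term becomes $\int_\sigma^{3\sigma}|v'(\tau)|\chi_{\{s\le\tau\}}d\tau$. Rows with $b\ge\sigma$ are unchanged, and they have $\theta(\tau)=1$. For $b<\sigma$ the factor $(s-b)^+$ becomes $(\sigma-b)+(s-\sigma)^+$. Thus the sum on $K$ remains $\gamma$ if we make the following changes:
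\begin{itemize}
\item each $T(a)$ with $a_1+a_2<\sigma$ is replaced by $T(a_1,\sigma-a_1,a_3)$, with its weight multiplied by $\theta(1-a_3)$;
\item a positive combination of the triangles $K\cap\{s\le\tau\}$, $\sigma\le\tau\le0.31$, is added.
\end{itemize}
The new rows can equally be parametrized by $a_2$, so this operation is symmetric in the first two coordinates. It involves only triangles with $a_3\ge0.69$. A triangle meeting $K$ has at most one coordinate so large, so we can perform the operation independently at all three vertices.

Apart from the added triangles, every $T(a)$ that now occurs and meets $K$ has $\sigma\le t(a)\le0.3$ and $a_i+a_j\ge\sigma$ for $i\ne j$. Let $0<\delta<\sigma/2$. If $T(a)\cap K$ has ratio less than $\delta$, then exactly one $a_i$ is negative. For $a_2<0$, these small pieces are the triangles $T(a_1,0,a_3)$ with $0<1-a_1-a_3<\delta$, and their weight is
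$$
0.2\,\theta(1-a_1)\theta(1-a_3)\,da_1\,da_3.
$$
The other two sides are symmetric to this one.

\emph{Sides.} Using a finite partition of unity independent of $\delta$, split this density into smooth parts with supports of diameter at most $0.04$. Consider one part. Let $a_0$ be the least value of $a_1$ on its support within $0\le1-a_1-a_3\le\delta$. Then $a_0\ge2\sigma-\delta\ge3\sigma/2$. Interchanging the indices $1$ and $3$ if necessary, we may assume $a_0\le1/2$.

Write the part as $k(a_1,t)$, where $t=1-a_1-a_3$. In the coordinates $(x,y)=(x_1,x_2)$, its small triangles add up to
$$
e(x,y)=\int_y^\delta\int_0^{t-y}k(x-u,t)\,du\,dt\qquad(0\le y\le\delta),
$$
and to $0$ for $y>\delta$. We have $e_x=O(\delta^2)$ and $e_{xy}=O(\delta)$. Also $e=0$ unless $x\ge a_0$ and $x+y\le a_0+0.05$. So for every $\tau\in[a_0+0.2,a_0+0.25]$, the fundamental theorem of calculus gives, on $K$,
$$
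e=\int e_x(u,0)\chi_{T(u,0,1-\tau)}\,du+\iint_{u'>0}e_{xy}(u,u')\chi_{T(u,u',1-\tau)}\,du\,du'.
$$
Average this over $\tau$, and use the result in place of the small triangles. The new weights are signed, have densities $O(\delta)$, and are carried by triangles with ratios in $[0.15,0.25]$.

These triangles were not affected at the vertices, and neither were the corresponding $T(u,u',1-\tau)$ with $-\sigma/2<u'<0$. So our decomposition already contains them, with density at least $1$ for $u'>0$ and at least $\sigma/2$ for $u'=0$. For small $\delta$ the measure therefore stays positive after all parts on all three sides have been replaced. All ratios now lie in $[\delta,0.31]$.
\end{proof}

Lemmas 6 and 7 complete the proofs of Theorems 1a) and 2a). For Theorem 1b) we use the planar case of the decomposition of a polytope into vertex cones [10]. The estimate (10) below is a quantitative form of the local Pompeiu property (cf.\ [11]).

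\begin{lemma}
Let $K$ be a polygon with $0\in\operatorname{int}K$. For each $\eta>0$ there is $\beta>0$ with the following property. If $g\in L(\bR^2)$ vanishes on a measurable set $E$ with $|3K\setminus E|\le\beta$, and $|m_T(g)|\le1$ for all copies $T\subset3K$ meeting $E$, then $|m_K(g)|\le\eta$.
\end{lemma}

\begin{proof}
Fix a direction parallel to no side. Up to a null set, $\chi_K$ is a signed sum of indicators of the half-strips in this direction based on the sides. Each half-strip is the difference of two angles with apexes at the ends of its side. Hence
$$
\Phi(x,t):=\int_{x+tK}g=\sum_vG_v(x+tv)\qquad(t\ge0)
$$
for some continuous functions $G_v$, where $v$ runs over the vertices. Fix a smooth probability density $\psi$ supported in $[1,2]$, and put
$$
Q_v^r\Phi(x,t)=\int\psi(h)\Phi(x-rhv,t+rh)\,dh.
$$
These operators commute and preserve the class of functions of $x+tw$ for each $w$. Moreover $I-Q_v^r$ annihilates the functions of $x+tv$. Thus
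$$
\prod_v(I-Q_v^r)\Phi=0.\eqno(9)
$$

\emph{Smooth means.} Let $\varphi$ be smooth and supported in the disc with centre $z$ and radius $\rho$, with $|\nabla^j\varphi|\le\rho^{-j}$ for $j\le2$. We claim that
$$
\Big|\int g\varphi\Big|\le c\sup\{|\Phi(x,t)|:|x-z|\le c\rho,\ \rho\le t\le c\rho\}.\eqno(10)
$$
By scaling, take $z=0$ and $\rho=1$. The second derivative of $\int\varphi(y)\Phi(y,t)\,dy$ at $t=0$ is $2|K|\int g\varphi$. By (9), $\Phi$ is a signed sum of terms $Q_v^1\Psi$, where $\Psi$ is obtained from $\Phi$ by applying some of the other $Q_w^1$. Now
$$
\int\varphi(y)Q_v^1\Psi(y,t)\,dy=\iint\varphi(y+(h-t)v)\psi(h-t)\Psi(y,h)\,dy\,dh,
$$
and two differentiations in $t$ give (10).

Let $W$ be the open set where the Hardy--Littlewood maximal function of $\chi_{3K\setminus E}$ exceeds a small constant $c_0=c_0(K)$. Then $|W|\le c\beta$, and $g=0$ a.e.\ on $3K\setminus W$. Take a Whitney partition of unity $\{\zeta_i\}$ on $W$. Thus $\zeta_i$ is supported in a disc whose radius $\rho_i$ is comparable to the distance from its centre to $\bR^2\setminus W$, and $|\nabla^j\zeta_i|\le c\rho_i^{-j}$, $\sum\rho_i^2\le c\beta$.

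If such a disc meets $2K$ and $\beta$ is small, the copies in (10) lie in $3K$. They meet $E$, for otherwise the maximal function would exceed $c_0$ at the nearest point outside $W$. Applying (10) to the functions $\varphi\zeta_i$, we get
$$
\Big|\int g\varphi\Big|\le c(\varphi)\beta\quad\text{for every smooth $\varphi$ supported in }2K.\eqno(11)
$$

\emph{The mean over $K$.} Let $r=1/N$ with $N$ a large integer, and assume $\beta<r^2|K|$. Write
$$
\Phi=\sum_S\Phi_S,\qquad\Phi_S=\prod_{v\in S}Q_v^r\prod_{w\notin S}(I-Q_w^r)\Phi,
$$
where $S$ runs over the sets of vertices.

Any three of the vectors $(-v,1)$ are linearly independent. So if $\#S\ge3$, the operator defining $\Phi_S$ is convolution with a smooth function on $\bR^3$ supported within $O(r)$ of the origin. Hence $\Phi_S(0,1)=\int g\varphi_S$ with $\varphi_S$ as in (11), and $|\Phi_S(0,1)|\le c(r)\beta$.

If $S\subset\{v,w\}$, then $\Phi_S$ is a function of $x+tv$ plus a function of $x+tw$. So
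$$
u(i,j)=\Phi_S\big(r(iv+jw),\,1-r(i+j)\big)
$$
is a function of $j$ plus a function of $i$. It follows that
$$
\Phi_S(0,1)=u(0,0)=\sum_{\substack{i+j=N-2\\ i,j\ge0}}u(i,j)-\sum_{\substack{i+j=N-1\\ i,j\ge1}}u(i,j).
$$
The terms on the right involve only copies in $2K$ with ratios in $[r,cr]$, and all of these meet $E$. Each term is therefore $O(r^2)$, and $|\Phi_S(0,1)|\le cr$.

Altogether $|\int_Kg|\le cr+c(r)\beta$. Choose first $r$ and then $\beta$.
\end{proof}

Now let $B$ be a $K$-basis, where $K$ is a polygon. Define $E$ and $g$ as in Lemma 6, but requiring $|m_R(f)|\le\lambda$. If $R=L(K)\in B(x)$ with $L$ affine, then also $L(3K)\in B(x)$. For almost every $x\in E$, the density of $E$ in $L(3K)$ tends to $1$ as $\diam R\to0$. Lemma 8, applied to $g\circ L/(2\lambda)$, gives $m_R(g)\to0$. By Remark 1, $m_R(f)\to f(x)$ a.e.\ on $E$. This completes the proofs of Theorems 1 and 2.

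\medskip
\textbf{6. Proof of Theorem 3.} We verify the two-sided version of (5) for $\mathbf E$. All eccentricities are now present, so we need a quantitative substitute for Lemma 2. In this section $c$ is absolute, $c_k$ depends only on $k$, and all ellipses have axes parallel to the coordinate axes. Let $k$ be a large integer, and put
$$
M=k^{16},\quad N=M^8,\quad A=A_N,\quad S=100,\quad d=N^{-S}(1,1).
$$
Let $P_0(x,y)=(x+1)^2+(y+1)^2-2$. On the circle $\Gamma=\{P_0=0\}$ take the $M$ points
$$
\frac{2\tau}{1+\tau^2}(-1-\tau,\,1-\tau),\qquad\tau=lM^{-7},\quad1\le l\le M.
$$
They lie within $3N^{-3/4}$ of the origin. Any two of them differ in each coordinate by an amount between $N^{-7/8}$ and $3N^{-3/4}$.

Consider sums $\sum_jA^j(x_j+\eps_jd)$ over a fixed finite range of $j$, whose \emph{digits} are such points $x_j$ and numbers $\eps_j\in\{0,1\}$. The changes of a coordinate caused by different digits lie in ranges separated by factors of at least $N^{1/8}$. So the total change is at least half of the largest one, and we obtain the following property.
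\begin{itemize}
\item[$(*)$] If two sums differ in $x_j$, their first and second coordinates differ by at least $N^{j-7/8}/2$ and $N^{-j-7/8}/2$ respectively. If they differ in $\eps_j$, the same holds with $N^{j-S}/2$ and $N^{-j-S}/2$.
\end{itemize}

\begin{lemma}
There are $k$-element sets $X_j$ of these points, with $X_{j+3}=X_j$, such that the following holds for $Z_j=A^{-1}X_{j-1}+X_j+AX_{j+1}$. For every solid ellipse $R$, at most $2k$ points of $Z_j$ lie within $|d|$ of $\partial R$. If $|R|<\pi$, there are at most $64$ such points.
\end{lemma}

\begin{proof}
Put $v(x,y)=(x^2,y^2,x,y,1)$, and identify $P\in\bR^5$ with the polynomial $P\cdot v$. Choose the $3k$ points of $X_0,X_1,X_2$ independently and uniformly. The points of $Z_j$ are labelled by triples of indices.

Fix $j$, five triples, and a position $i\in\{-1,0,1\}$ at which the fifth triple differs from each of the first four. Let $z_1,\dots,z_5$ be the corresponding points, and let $V=\operatorname{span}\{v(z_1),\dots,v(z_4)\}$. Condition on all choices except the one used by $z_5$ at position $i$. Then $V$ is fixed, and $z_5$ is uniform on $M$ points of the curve $\Gamma'=A^i\Gamma+z_0$, where $z_0$ is the sum of its other two summands. If $v(\Gamma')\not\subset V$, some $P\perp V$ does not vanish identically on $\Gamma'$, and so has at most four zeros there. Thus the implication
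$$
v(z_5)\in V\ \Longrightarrow\ v(\Gamma')\subset V\eqno(12)
$$
fails with probability at most $4/M$. Since $(36k^{15}+3k^2)/M<1$, we can fix a choice for which (12) always holds and each $X_j$ has $k$ distinct points.

Let $I$ be the set of points of $Z_j$ within $|d|$ of $\partial R=\{P=0\}$, where $|P|=1$. Now let $V$ be the span of $v(I)$. Each $z\in I$ has $|z|\le N$ and $|P(z)|\le cN^{1-S}$, and its coordinates are rational with a common denominator at most $N^7$. The Gram matrix of a basis of $V$ chosen from $v(I)$ therefore has determinant at least $N^{-140}$ and entries at most $cN^4$. Its inverse has norm at most $N^{160}$. So the projection of $P$ on $V$ has norm at most $N^{82-S}=N^{-18}$. Hence $\dim V\le4$, and there is $P'\perp V$ with $|P-P'|\le N^{-18}$.

Suppose $\#I>64$. Take $z_1,\dots,z_4\in I$ whose vectors span $V$. At most $4^3$ triples use only the indices of these points. For any other $z_5\in I$, (12) shows that $P'$ vanishes on the corresponding $\Gamma'$. Thus $P'=\alpha P_1$, where $P_1(z)=P_0(A^{-i}(z-z_0))$. This determines $i$ and $z_0$, so there are at most $k$ such points $z_5$. Hence $\#I\le64+k\le2k$.

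In this case $|P_1|\le cN^4$, so $|\alpha|\ge N^{-5}$. On $\{P_1\le1\}$ we have $|P(z)-P'(z)|\le cN^{-16}<|\alpha|$. Therefore $P$ has one sign on the solid ellipse $\{P_1\le-1\}$ and the opposite sign on the surrounding curve $\{P_1=1\}$. By convexity $R\supset\{P_1\le-1\}$, so $|R|\ge\pi$.
\end{proof}

For $J\ge4S$, let $\nu$ be the measure with atoms of mass $(-1)^{\sum\eps_j}/k$ at the points
$$
\sum_{j=1}^JA^j(x_j+\eps_jd),\qquad x_j\in X_j,\quad\eps_j\in\{0,1\}.
$$
Its total variation is $W=(2k)^J/k$. Let $I_0$ be the interval centred at $0$ with width $N^{-S-1}$ and height $N^{-J-S-1}$. Take a continuous probability density $\varphi\le2\chi_{I_0}/|I_0|$, and put $h=7\nu*\varphi$. Then $\|h\|_1\le7W$.

By $(*)$, atoms in an interval of width $N^a$ and height $N^{-b}$, $a\ge b$, can differ only in $x_j$ with $b-1\le j\le a+1$ and in $\eps_j$ with $b-S-1\le j\le a+S+1$. Since $2k\le N^{1/100}$,
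$$
\text{an interval of area }V\ge1\text{ contains at most }ck^3V^{1/100}\text{ atoms}.\eqno(13)
$$
Call $j$ \emph{inner} if $S<j\le J-S$. Say that $R$ has \emph{type $j$} if the ratio of the axes of $A^{-j}R$ lies in $[1/N,N]$.

\emph{The set $\Omega_{\mathbf E}(h,C)$.} Let $R$ have inner type $j$. The image of $\nu$ under $A^{-j}$ is a sum of translates of the measures
$$
\pm\frac1k\Big(\sum_{z\in Z_j}\delta_z\Big)*(\delta_0-\delta_{A^{-S}d})*\dots*(\delta_0-\delta_{A^Sd}).
$$
These clusters have diameter at most $cN^{1/4}$, and by $(*)$ their translation vectors are $N/2$-separated. Since $\diam A^{-j}R\le2\sqrt{N|R|}$, at most $c(1+|R|)$ clusters meet $A^{-j}R$. Each cluster is a signed sum of $2^{2S}$ translates of $k^{-1}\sum_{z\in Z_j}(\delta_z-\delta_{z+d})$. By Lemma 9, its contribution to $\nu(R)$ is at most $c$ in absolute value, and at most $c/k$ if $|R|<\pi$.

Thus $|\nu(R)|\le c|R|$ if $|R|\ge1/k$. This holds for all translates of $R$, so $|m_R(h)|\le C$ for these ellipses, with an absolute $C$. Three kinds of ellipses remain.

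1) $R$ has inner type $j$ and $|R|<1/k$. The support of $h\circ A^j$ is covered by $W$ squares of side $cN^{-3/4}$. For a fixed dyadic range of the axis ratio, $A^{-j}R$ lies in a translate of a fixed interval of area $c/k$ whose edges are at least $(kN)^{-1/2}\ge N^{-3/4}$. So the ellipses of this range that meet the support cover measure at most $cW/k$. The total over all ranges is at most $cWJ\log N/k$.

2) The height or the width of $R$ is at most that of $I_0$. Then $m_R(|h|)\le cH\tilde h$ on $R$, where $\tilde h=|\nu|*\chi_{3I_0}/|I_0|$. These ellipses contribute at most $cW$.

3) $R$ has no inner type, and it is wider and taller than $I_0$. By (13), applied to $R^*+I_0$, the inequality $|m_R(h)|>C$ forces $|R|\le c_k$. The ratio of width to height then lies in $[1/c_k,c_kN^{2J}]$ and outside $[N^{2S+1},N^{2J-2S+1}]$. This leaves $c_k$ dyadic ranges. By the Hardy--Littlewood theorem, each contributes at most $cW$.

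Consequently
$$
|\Omega_{\mathbf E}(h,C)|\le cWJ\,\frac{\log k}k+c_kW.\eqno(14)
$$

\emph{The set $U_{\mathbf E}(h)$.} Let $D$ be the disc concentric with $\Gamma$ of radius $\sqrt2+N^{-S}/2$. For inner $j$, let $z$ run over the sums $\sum_{i\ne j}A^{i-j}(x_i+\eps_id)$ in which $\eps_i=0$ for $|i-j|\le S$ and $\sum\eps_i$ is even. There are $2^{-2S-2}W$ such sums, and by $(*)$ the discs $z+D$ are disjoint.

Again by $(*)$, after applying $A^{-j}$ the only atoms within distance $1$ of $z+D$ are
$$
z+x+\sum_{|i|\le S}\eps_{j+i}A^id,\qquad x\in X_j.
$$
Each $A^id$ has scalar product at least $N^{-S}$ with the outer unit normal to $\Gamma$ at $x$. So such an atom is at distance $\sqrt2$ from the centre of $z+D$ if all $\eps_{j+i}$ vanish, and at distance at least $\sqrt2+N^{-S}$ otherwise. The edges of $A^{-j}I_0$ are at most $N^{-S-1}$. Hence $\int_{z+D}h\circ A^j=7>|D|$, and the set $V_j=\bigcup_zA^j(z+D)$ lies in $U_{\mathbf E}(h)$. It has measure at least $W/c$.

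For $l\ge1$, an ellipse of $V_j$ and an ellipse of $V_{j+l}$ intersect in area at most $cN^{-l}$. The ellipses of $V_{j+l}$ meeting a given ellipse of $V_j$ are disjoint, contain atoms, and lie in an interval of area $cN^l$. By (13),
$$
|V_j\cap V_{j+l}|\le cWk^3N^{-0.99l}.
$$
For large $k$ it follows that $|U_{\mathbf E}(h)|\ge JW/c$. Together with (14), this gives (5) when we choose first $k$ and then $J$ large. Lemma 1 now proves Theorem 3.

\medskip
\textbf{7. Proof of Theorem 4.} We use the form of the Besicovitch construction that is familiar from Fefferman's work on the disc multiplier (see [12, Chapter X, \S1]).

\medskip
\textbf{Theorem A.} \emph{For each $\eps>0$ there are $2^p$ rectangles $R_j\subset\bR^2$ with sides $1$ and $2^{-p}$, and unit vectors $e_j$ along their long sides, such that $|\bigcup R_j|<\eps$ and the rectangles $R_j-2e_j$ are disjoint.}

\medskip
Keep at least one twelfth of the rectangles and rotate, so that $e_j=(\cos\alpha_j,\sin\alpha_j)$ with $\pi/6\le\alpha_j\le\pi/3$. Put $e_j'=(\cos\alpha_j,-\sin\alpha_j)$. Let $K_j$ be the interval with vertices $\pm e_j,\pm e_j'$, and let $B(x)$ consist of all $x+tK_j$, $t>0$. By Lemma 3, it suffices for $n=2$ to find a two-sided $(360,c\eps)$-pattern for this basis.

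Let $\mathcal E$ be the set of all $e_j$ and $e_j'$. Choose numbers $\mu_e>0$, $e\in\mathcal E$, such that for each $j$ the numbers $\mu_e\,e^\perp\cdot e_j$, $e\ne e_j$, are rationally independent. Consider the systems of strips parallel to $e$,
$$
S_e=\{x:N\mu_e\,e^\perp\cdot x\in(0,\eta)+\mathbb Z\}.
$$
Let $V$ be a closed disc containing the $3$-neighbourhood of $\bigcup R_j$. Take first $\eta$ small and then $N$ large. The compact set
$$
\Omega=\bigcup_jR_j\cup\bigcup_e(V\cap\ol{S_e})
$$
then has measure less than $2\eps$. Moreover, by Kronecker's theorem and the compactness of the torus, every open segment of length $1/3$ parallel to $e_j$ meets $\bigcap_{e\ne e_j}S_e$.

Let $P_j$ be the intersection of this last set with the open middle third of $R_j$. For almost every $x\in R_j-2e_j$ there is $t\in[1,3]$ with $x+te_j\in P_j$. So we can choose a smooth $F$, $0\le F\le1$, compactly supported in $\bigcup P_j$, such that
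$$
U=\{x:F(x+te_j)=1\text{ for some }j\text{ and some }t\in[1,3]\}
$$
has measure at least $1/24$. Put $g=20\,\partial_1\partial_2F$. Then
$$
\int_{x+tK_j}g=20\big[F(x+te_j)+F(x-te_j)-F(x+te_j')-F(x-te_j')\big],
$$
and $t^2\le|tK_j|\le2t^2$.

Let $x\notin\Omega$, $|t|\le3$, $e\in\mathcal E$ and $x+te\in P_i$. Then $e=e_i$, since otherwise $x\in V\cap S_e$. Also $|t|>1/3$, since otherwise $x\in R_i$. So for $x\notin\Omega$ all four terms above vanish if $t\le1/3$, and the last two vanish if $t\le3$. It follows that $|m_R(g)|\le360$ for all $R\in B(x)$, and that $U\setminus\Omega\subset U_B(g)$. Since $g$ is supported in $\Omega$, it is the required pattern.

For $n>2$ use the intervals $K_j\times[-1,1]^{n-2}$, the set $\Omega\times[-6,6]^{n-2}$ and the function $g\otimes\psi$, where $\psi$ is continuous and $\chi_{[-4,4]^{n-2}}\le\psi\le\chi_{[-5,5]^{n-2}}$. The means factor, so the upper estimate is unchanged and the lower one holds on $(U\setminus\Omega)\times[-1,1]^{n-2}$. The maps $A_\lambda$ preserve centred intervals, so Lemma 3 proves Theorem 4.

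\medskip
\textbf{8. Some applications.}

\smallskip
\textbf{I.} The Besicovitch property, applied to characteristic functions, implies the density property. So the characterization asked for in [4] is true for homothecy invariant Busemann--Feller bases formed by parallelotopes, or by plane triangles, in arbitrary positions: such a basis has the Besicovitch property exactly when it is a density basis.

\smallskip
\textbf{II.} By [4, Theorem 1], a translation invariant convex density basis $B$ and the least Busemann--Feller basis $B_{\mathrm{BF}}$ containing it give the same type of limits of indeterminacy for non-negative functions. For the basis of Theorem 4, $B_{\mathrm{BF}}$ has the Besicovitch property by Lemma 6, whereas $B$ lacks even the two-sided one. Likewise, the means of non-negative functions for $\mathbf E$ and $\mathbf I$ have pointwise comparable maximal functions, but only $\mathbf I$ has the Besicovitch property. Thus no criterion that depends only on the order of magnitude of the usual maximal operator can characterize this property.

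\smallskip
\textbf{III.} For $n\ge3$ and bodies without a centre of symmetry our description is incomplete. For all $K$-bases to have the Besicovitch property, it is sufficient that $K$ be divisible (Lemma 6). It is necessary that $K$ be a polytope each of whose facets has the largest area among the parallel sections (Lemmas 3--5). We do not know whether divisibility is necessary.

\end{document}
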